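\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The coefficient $b_{1/2}$ of a curved cone point]{The heat coefficient $b_{1/2}$ of a curved cone point\\ as a moment of the flat cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a surface with a conical singularity~$C$ near which the metric is $dr^2+f(r)^2d\theta^2$. Schueth found a formula for the coefficient $b_{1/2}(C)$ of $t^{1/2}$ in the heat trace, and showed that for $f''(0)\ne0$ it does not depend rationally on the cone angle. We give a short proof of both results. An identity for eigenfunctions on surfaces of revolution shows that $b_{1/2}(C)$ is $-f''(0)/f'(0)$ times an absolutely convergent moment of the heat kernel of the flat tangent cone. One Laplace transform evaluates this moment. For the cone angles $2\pi/n$ it is a finite sum whose asymptotics contain $\log n$, so the dependence on the angle is not even algebraic.
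\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
\noindent
The study of heat traces on spaces with conical singularities goes back to Cheeger~\cite{Ch83}; cones whose cross section varies with the radius were treated by Br\"uning and Seeley \cite{BS87}, \cite{BS91}. Let $(M,g)$ be a Riemannian surface whose metric completion is compact and equal to $M\cup\{C\}$. Suppose that on a punctured neighborhood $(0,\varepsilon)\times S^1$ of~$C$,
\begin{equation}
\label{eq:g}
g=dr^2+f(r)^2d\theta^2,\qquad f\in C^\infty([0,\varepsilon)),\quad f(0)=0,\quad f'(0)>0,
\end{equation}
where $S^1=\mathbb R/2\pi\mathbb Z$. We write $\alpha:=1/f'(0)$, so the cone angle is $2\pi/\alpha$. By \cite[Theorem~7.1]{BS87} and \cite[Theorem~5.2]{BS91}, the Friedrichs Laplacian~$\Delta$ satisfies
\begin{equation}
\label{eq:exp}
\tr e^{-t\Delta}\sim\frac1{4\pi t}\sum_{j\ge0}a_j(M)t^j+\sum_{j\ge0}\bigl(b_{j/2}(C)+c_{j/2}(C)\log t\bigr)t^{j/2}
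\end{equation}
as $t\searrow0$, and the numbers $b_{j/2}(C)$, $c_{j/2}(C)$ are determined by the germ of~$f$ at~$0$. This statement, which defines $b_{1/2}(C)$, is all that we use from \cite{BS87} and~\cite{BS91}.

The constant term $b_0(C)=\frac1{12}(\alpha-\frac1\alpha)$ is classical. For orbifold cone points, $b_1(C)$ was computed in~\cite{DGGW}, $b_2(C)$ in~\cite{Sc19}, and all $b_j(C)$ in the case of constant curvature in~\cite{Uc17}. In each of these formulas, the order of the cone point enters rationally.

The coefficient $b_{1/2}(C)$ was studied by Suleymanova~\cite{Su17} and determined by Schueth~\cite{Sc25}, who corrected the value given in~\cite{Su17}. To state Schueth's result, let
$$h_{k,\alpha}(z):=\Bigl(-(1-z)\frac d{dz}\Bigr)^k\frac1{1-(1-z)^\alpha}\,,\qquad
\hat h_{k,\alpha}(z):=\frac{h^{\rm reg}_{k,\alpha}(z)-h^{\rm reg}_{k,\alpha}(0)}z\,,$$
where $h^{\rm reg}_{k,\alpha}$ is $h_{k,\alpha}$ minus its principal part at $z=0$. Then
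\begin{equation}
\label{eq:main}
b_{1/2}(C)=\frac{2f''(0)}{\sqrt\pi f'(0)}\,J(\alpha),\qquad
J(\alpha):=\int_0^1\Bigl(\hat h_{2,\alpha}-\frac14\hat h_{0,\alpha}\Bigr)(1-u^2)\,du,
\end{equation}
and $J$ is not a rational function of~$\alpha$. The proof in~\cite{Sc25} differentiates a family of operator-valued resolvents, applies the Singular Asymptotics Lemma, and continues a series of Gamma quotients meromorphically. Irrationality is then obtained by showing, with sharp bounds for Bernoulli numbers, that the Taylor series of $\alpha J(\alpha)$ at $\alpha=0$ diverges.

The purpose of this paper is to prove both assertions without these tools. The starting point is that on a closed surface of revolution, every eigenfunction~$u$ satisfies $\int f'|u|^2\,dA=0$. Hence the heat trace does not change if we insert the weight $1-\alpha f'$. This weight vanishes at~$C$. The term of order $t^{1/2}$ is therefore governed by the \emph{leading} behavior of the heat kernel at~$C$, which is that of the flat cone. No perturbation expansion at~$C$ is needed, and no integral has to be regularized. Irrationality is then read off from the values $\alpha=n\in\mathbb N$, where the method of images applies.

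Several ingredients have a history. The identity for eigenfunctions is of Pohozaev and Kazdan--Warner type and belongs to the conformal vector field $f\partial_r$. For the heat invariants of smooth closed manifolds, such identities are due to Branson and \O rsted~\cite{BO91}; see also~\cite{GO13}. Weighted heat traces of the flat cone, including their half powers of~$t$, were studied in \cite{CKV94} and~\cite{Fu94}. For curved corners of plane domains, Looi and Sher~\cite{LS25} expressed the coefficient of $t^{1/2}$ as a moment of the heat kernel of a sector, using a parametrix and a domain variation; at the angles $\pi/n$ they obtain sums similar to ours. The complete asymptotic expansion of the sum in Lemma~\ref{lem:images} is known~\cite{BHS09}; we derive the two terms that we need.

Section~\ref{sec:prelim} collects classical facts on heat kernels and compares $M$ with its tangent cone. Formula~\eqref{eq:main} is proved in Section~\ref{sec:formula} (Corollary~\ref{cor:main}). In Section~\ref{sec:irrat} we show that $J$ is not rational, and in fact not algebraic (Theorem~\ref{thm:irrat}).

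\section{Preliminaries}
\label{sec:prelim}

\begin{notrems}
\label{not:setup}
(i) Since $b_{1/2}(C)$ depends only on the germ of~$f$, we may change $M$ away from~$C$. From now on, $f$ is smooth on $[0,1]$, positive on $(0,1)$, and equal to $1-r$ near $r=1$. The surface $M$ is $(0,1)\times S^1$ with the metric~\eqref{eq:g}, together with the smooth pole $r=1$. Its area element is $dA=f\,dr\,d\theta$, and its curvature is $K=-f''/f=O(1/r)$.

(ii) We write $H(t,p,p')$ for the heat kernel of~$\Delta$, and $H(t,r)$ for its value on the diagonal at distance~$r$ from~$C$. The letter $\Lambda$ denotes constants which may change from line to line.

(iii) The tangent cone at~$C$ is $(0,\infty)\times S^1$ with the metric $g_0=dR^2+\alpha^{-2}R^2d\theta^2$. Its Friedrichs heat kernel is given in terms of modified Bessel functions by (see~\cite{Ch83})
\begin{equation}
\label{eq:cone}
H_0(t,p,p')=\frac\alpha{4\pi t}\,e^{-(R^2+R'^2)/4t}\sum_{m\in\mathbb Z}I_{\alpha|m|}\Bigl(\frac{RR'}{2t}\Bigr)e^{im(\theta-\theta')}.
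\end{equation}
Only the term $m=0$ contributes to the integral of $H_0(t,p,\cdot)$ over the cone. This integral is thus independent of~$\alpha$, and so it equals~$1$, as in the plane.
\end{notrems}

\begin{remark}
\label{rem:facts}
We will use three standard facts, none of which concerns singular points. Here $\Omega$ denotes a relatively compact domain with smooth boundary, and $H^\Omega$ its Dirichlet heat kernel.

(a) On any Riemannian surface, complete or not, the Friedrichs heat kernel $H$ is nonnegative. Both $H(t,p,p)$ and $\int H(t,p,\cdot)\,dA$ are nonincreasing in~$t$, and the latter is at most~$1$. The same holds for $H^\Omega$, and $H^\Omega$ increases to~$H$ as $\Omega$ exhausts the surface. See \cite{Do83}, \cite{Gr09}.

(b) Let $g_s$, $0\le s\le s_0$, be a smooth family of metrics on $\overline\Omega$. For each $t>0$, the kernel $H^\Omega_s(t,\cdot,\cdot)$ depends continuously on~$s$ in the supremum norm. Moreover,
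$$H_s^\Omega(t,p,p)=\frac1{4\pi t}+\frac{K_s(p)}{12\pi}+O(t)\qquad(0<t\le1),$$
uniformly in~$s$ and in $p$ in compact subsets of~$\Omega$. This comes from the usual parametrix construction; see \cite{MS67} and, for parameters, \cite[Chapter~2]{BGV}.

(c) Let $B$ be a coordinate disc around~$p$. An integrable weak solution $w$ of the heat equation on $(-1,2)\times B$ is smooth, and $|\partial_tw(t,p)|\le\Lambda\|w\|_{L^1}$ for $0\le t\le1$. The constant depends only on $B$ and on bounds for the metric, its inverse and finitely many derivatives on~$B$. This is interior parabolic regularity; see~\cite{Fr64}.
\end{remark}

\begin{lemma}
\label{lem:scale}
Let $E(t,r):=H(t,r)-\frac1{4\pi t}-\frac{K(r)}{12\pi}$. Then:
\begin{itemize}
\item[(i)] $|E(t,r)|\le\Lambda r^{-2}\min(1,t/r^2)$ for all $t>0$ and $0<r\le1$.
\item[(ii)] $tE(t,R\sqrt t)\to H_0(1,R)-\frac1{4\pi}$ as $t\searrow0$, for each $R>0$.
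\end{itemize}
\end{lemma}

\begin{proof}
In the coordinate $R=r/s$, the metric $g_s:=s^{-2}g$ reads $dR^2+(f(sR)/s)^2d\theta^2$. On each compact annulus this is a smooth family for small $s\ge0$, equal to $g_0$ at $s=0$. For $s>0$, its heat kernel and curvature satisfy
$$H_s(t,R)=s^2H(s^2t,sR),\qquad K_s(R)=s^2K(sR).$$

Fix a point $p=(R,\theta)$ and a small disc $B$ around it. Let $\Omega\supset B$ be a relatively compact annulus, let $s$ be small, and put
$$w(t,\cdot):=H_s(t,p,\cdot)-H_s^\Omega(t,p,\cdot),\qquad
\delta_s^\Omega:=1-\int_\Omega H_s^\Omega(2,p,\cdot)\,dA_s\le1.$$
The two kernels have the same initial value. So $w$, extended by zero to $t\le0$, is a weak solution of the heat equation on $\mathbb R\times\Omega$. By~(a), $w\ge0$ and $\int_\Omega w(t,\cdot)\,dA_s\le\delta_s^\Omega$ for $t\le2$. Since $w(0,p)=0$, (c) gives
\begin{equation}
\label{eq:compare}
0\le H_s(t,p,p)-H_s^\Omega(t,p,p)\le\Lambda t\,\delta_s^\Omega\qquad(0<t\le1),
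\end{equation}
with $\Lambda$ independent of $s$ and~$\Omega$.

(i) Take $R=1$ and any fixed~$\Omega$. By \eqref{eq:compare} and~(b), $s^2|E(s^2t,s)|\le\Lambda t$ for $t\le1$ and all $s$ up to some $s_0>0$. This is the claim for $t\le r^2$ and $r\le s_0$. On the compact set $r\ge s_0$, the same comparison for the single metric~$g$ gives $|E|\le\Lambda t$ for $t\le1$. So the claim holds whenever $t\le r^2$. For $t\ge r^2$, each of the three terms of~$E$ is $O(r^{-2})$, because $0\le H(t,r)\le H(r^2,r)\le\Lambda r^{-2}$.

(ii) By \eqref{eq:compare} and the continuity in~(b),
$$\limsup_{s\to0}\bigl|H_s(1,R)-H_0^\Omega(1,p,p)\bigr|\le\Lambda\delta_0^\Omega.$$
Let $\Omega$ exhaust the cone. Then $H_0^\Omega\nearrow H_0$, and $\delta_0^\Omega\to0$ because $H_0$ has integral~$1$. Thus $tH(t,R\sqrt t)=H_{\sqrt t}(1,R)\to H_0(1,R)$. Finally, $tK(R\sqrt t)=O(\sqrt t)$.
\end{proof}

\section{The formula for $b_{1/2}(C)$}
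\label{sec:formula}
\noindent
We first reduce $b_{1/2}(C)$ to an integral over the flat cone, and then evaluate that integral.

\begin{lemma}
\label{lem:identity}
For all $t>0$ we have $\int_M f'(r)H(t,r)\,dA=0$.
\end{lemma}

\begin{proof}
The operator $e^{-t\Delta}$ is of trace class and commutes with rotations. Hence there is an orthonormal basis of eigenfunctions of the form $u=v(r)e^{im\theta}$, and it suffices to show $\int_0^1ff'|v|^2\,dr=0$ for each of them. Let $\mu$ be the eigenvalue of~$u$. If $\mu=0$, then $u$ is constant, and the claim follows from $f(0)=f(1)=0$. If $\mu>0$, put
$$Q:=f^2|v'|^2+(\mu f^2-m^2)|v|^2.$$
The eigenvalue equation $f\cdot(fv')'=(m^2-\mu f^2)v$ gives
$$Q'=2\mu ff'|v|^2.$$
This is integrable, so $Q$ has limits at $0$ and~$1$. Since $u$ and $\nabla u$ are square integrable, $Q/f$ is integrable, too. But $1/f$ is not integrable at either endpoint. So both limits are zero, and $\int_0^1Q'\,dr=0$.
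\end{proof}

\begin{proposition}
\label{prop:moment}
We have $b_{1/2}(C)=-\dfrac{f''(0)}{f'(0)}\,\beta(\alpha)$, where
\begin{equation}
\label{eq:beta}
\beta(\alpha):=\frac{2\pi}\alpha\int_0^\infty R^2\Bigl(H_0(1,R)-\frac1{4\pi}\Bigr)dR.
\end{equation}
The integral converges absolutely.
\end{proposition}

\begin{proof}
Let $\psi:=1-\alpha f'$. Then $\psi(0)=0$ and $\psi'(0)=-f''(0)/f'(0)$. By Lemma~\ref{lem:identity},
\begin{equation}
\label{eq:trace}
\tr e^{-t\Delta}=\int_M\psi H\,dA=\frac1{4\pi t}\int_M\psi\,dA+\frac1{12\pi}\int_M\psi K\,dA+\int_M\psi E\,dA.
\end{equation}
The substitution $r=R\sqrt t$ gives
$$\frac1{\sqrt t}\int_M\psi E\,dA=2\pi\int_0^{1/\sqrt t}\frac{\psi(R\sqrt t)}{\sqrt t}\cdot\frac{f(R\sqrt t)}{\sqrt t}\cdot tE(t,R\sqrt t)\,dR.$$
The first two factors are bounded by $\Lambda R$ and tend to $\psi'(0)R$ and $R/\alpha$, respectively. By Lemma~\ref{lem:scale}, the third is bounded by $\Lambda R^{-2}\min(1,R^{-2})$ and tends to $H_0(1,R)-\frac1{4\pi}$. By dominated convergence, \eqref{eq:beta} converges absolutely and
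$$\int_M\psi E\,dA=\psi'(0)\beta(\alpha)\sqrt t+o(\sqrt t).$$
Now compare \eqref{eq:trace} with~\eqref{eq:exp}.
\end{proof}

\begin{remark}
The constant term of~\eqref{eq:trace} exceeds the interior term $\frac1{12\pi}\int_MK\,dA$ by $\frac\alpha6\int_0^1f'f''\,dr=\frac1{12}(\alpha-\frac1\alpha)$. So we also recover the known value of $b_0(C)$.
\end{remark}

\begin{proposition}
\label{prop:eval}
Let $q(x):=\coth(\alpha x)-\alpha^{-1}\coth x$. Then
$$\beta(\alpha)=-\frac1{8\sqrt\pi}\int_0^\infty\frac{q''(x)-q(x)}{\sinh x}\,dx.$$
\end{proposition}

\begin{proof}
Note that $q$ is odd and smooth on~$\mathbb R$, and that $q$, $q'$, $q''$ are bounded. Put
$$S(\xi):=e^{-\xi}\sum_{m\in\mathbb Z}I_{\alpha|m|}(\xi)-\frac1\alpha\,,\qquad L(\tau):=\int_0^\infty e^{-\tau\xi}S(\xi)\,d\xi\quad(\tau>0).$$
By~\eqref{eq:cone}, the substitution $\xi=R^2/2$ turns \eqref{eq:beta} into the absolutely convergent integral $\beta(\alpha)=2^{-1/2}\int_0^\infty\sqrt\xi\,S(\xi)\,d\xi$. Write $\tau=\cosh2x-1=2\sinh^2x$ with $x>0$. We sum the nonnegative terms
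$$\int_0^\infty e^{-\xi\cosh2x}I_\nu(\xi)\,d\xi=\frac{e^{-2\nu x}}{\sinh2x}$$
(see \cite[6.611]{GR07}) over $\nu=\alpha|m|$ and obtain
$$L(\tau)=\frac{\coth(\alpha x)}{\sinh2x}-\frac1{2\alpha\sinh^2x}=\frac{q(x)}{\sinh2x}\,.$$
Since $\sqrt\xi=\pi^{-1/2}\int_0^\infty\tau^{-1/2}\xi e^{-\tau\xi}\,d\tau$, Fubini's theorem yields
\begin{equation}
\label{eq:laplace}
\beta(\alpha)=-\frac1{\sqrt{2\pi}}\int_0^\infty\frac{L'(\tau)}{\sqrt\tau}\,d\tau
=-\frac1{8\sqrt\pi}\int_0^\infty\frac4{\sinh x}\Bigl(\frac q{\sinh2x}\Bigr)'dx.
\end{equation}
It remains to integrate by parts. We have
\begin{align*}
\frac4{\sinh x}\Bigl(\frac q{\sinh2x}\Bigr)'&=\frac{2q}{\sinh^3x}+\Bigl(\frac{2q}{\sinh^2x\cosh x}\Bigr)',\\
\frac{q''-q}{\sinh x}&=\frac{2q}{\sinh^3x}+\Bigl(\frac{q'}{\sinh x}+\frac{q\cosh x}{\sinh^2x}\Bigr)'.
\end{align*}
Both brackets on the right are $2q'(0)/x+O(x)$ as $x\to0$, and both tend to zero as $x\to\infty$. So the two left hand sides have the same integral, and \eqref{eq:laplace} gives the claim.
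\end{proof}

\begin{corollary}
\label{cor:main}
We have $J(\alpha)=-\frac{\sqrt\pi}2\beta(\alpha)$, and formula~\eqref{eq:main} holds.
\end{corollary}

\begin{proof}
The operator $D:=-(1-z)\frac d{dz}$ preserves holomorphy at $z=0$, and $Dz^{-j}=j(z^{-j-1}-z^{-j})$. Thus $D$ commutes with taking principal parts. The principal part of $h_{0,\alpha}$ is $1/(\alpha z)$. Substituting $1-z=e^{-2x}$, we get $D=-\frac12\frac d{dx}$ and
$$h^{\rm reg}_{0,\alpha}=\frac{1+\coth(\alpha x)}2-\frac{1+\coth x}{2\alpha}=\frac{\alpha-1}{2\alpha}+\frac q2\,,\qquad
h^{\rm reg}_{2,\alpha}=D^2h^{\rm reg}_{0,\alpha}=\frac{q''}8\,.$$
As $q(0)=q''(0)=0$, this means $z\bigl(\hat h_{2,\alpha}-\frac14\hat h_{0,\alpha}\bigr)=\frac18(q''-q)$. For $u=e^{-x}$ we have $z=1-u^2$ and $du/z=-dx/(2\sinh x)$. Hence
\begin{equation}
\label{eq:J}
J(\alpha)=\frac1{16}\int_0^\infty\frac{q''(x)-q(x)}{\sinh x}\,dx.
\end{equation}
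The two statements now follow from Propositions \ref{prop:eval} and~\ref{prop:moment}.
\end{proof}

\section{Non-algebraic dependence of $b_{1/2}(C)$ on the cone angle}
\label{sec:irrat}
\noindent
Multiplying the lengths of small distance circles around~$C$ by $\lambda>0$ amounts to replacing $f$ by $\lambda f$. This fixes $f''(0)/f'(0)$ and replaces $\alpha$ by $\alpha/\lambda$. In view of Proposition~\ref{prop:moment} and Corollary~\ref{cor:main}, only the first sentence of the following theorem needs proof.

\begin{theorem}
\label{thm:irrat}
No nonzero polynomial $P$ satisfies $P(\alpha,\beta(\alpha))=0$ for all $\alpha>0$. In particular, $J(\alpha)$ and $\alpha J(\alpha)$ are not rational functions of~$\alpha$. If $f''(0)\ne0$, then the coefficient $b_{1/2}(C)$ belonging to $\lambda f$ is neither a rational nor an algebraic function of~$\lambda$.
\end{theorem}

The proof uses only the definition~\eqref{eq:beta}, at integer values of~$\alpha$.

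\begin{lemma}
\label{lem:images}
For $n\in\mathbb N$ we have
$$\beta(n)=\frac{\sqrt\pi}{8n}\sum_{j=1}^{n-1}\frac1{\sin^3(\pi j/n)}=\frac{\zeta(3)}{4\pi^{5/2}}\,n^2+\frac{\log n}{8\sqrt\pi}+O(1).$$
\end{lemma}

\begin{proof}
Average $e^{\xi\cos\phi}=\sum_mI_{|m|}(\xi)e^{im\phi}$ over $\phi=2\pi j/n$ and insert the result into~\eqref{eq:cone}. This gives the formula of the method of images,
$$H_0(1,R)-\frac1{4\pi}=\frac1{4\pi}\sum_{j=1}^{n-1}e^{-R^2\sin^2(\pi j/n)}.$$
The first equation follows from $\int_0^\infty R^2e^{-a^2R^2}dR=\sqrt\pi/(4a^3)$ for $a>0$.

Let $\eta(x):=x^{-3}+\frac1{2x}$. Since $\sin^{-3}x=\eta(x)+O(x)$ near~$0$, the function $\sin^{-3}x-\eta(x)-\eta(\pi-x)$ is bounded on $(0,\pi)$. Therefore
$$\sum_{j=1}^{n-1}\frac1{\sin^3(\pi j/n)}=2\sum_{j=1}^{n-1}\eta\Bigl(\frac{\pi j}n\Bigr)+O(n)=\frac{2\zeta(3)}{\pi^3}n^3+\frac n\pi\log n+O(n),$$
which is the second equation.
\end{proof}

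\begin{proof}[Proof of Theorem~\ref{thm:irrat}]
Put $\gamma(\alpha):=\beta(\alpha)-\frac{\zeta(3)}{4\pi^{5/2}}\alpha^2$. A nontrivial polynomial relation between $\alpha$ and $\beta(\alpha)$ would give one between $\alpha$ and $\gamma(\alpha)$. But $\gamma(n)\sim\frac1{8\sqrt\pi}\log n$ by Lemma~\ref{lem:images}. Among finitely many monomials $n^i\gamma(n)^j$, the one with the lexicographically largest $(i,j)$ thus dominates all others as $n\to\infty$. So there is no such relation.
\end{proof}

\begin{remark}
The divergence of the Taylor series of $F(\alpha):=\alpha J(\alpha)$ at~$0$, which is the route to irrationality in~\cite{Sc25}, was not needed above. It also follows quickly from~\eqref{eq:J}. The function $\rho(y):=\coth y-1/y$ is odd, all its derivatives are bounded on~$\mathbb R$, and $\alpha q(x)=\alpha\rho(\alpha x)-\rho(x)$. So $F$ extends smoothly to $\alpha=0$, and we may expand under the integral sign. The coefficient of $y^{2k-1}$ in~$\rho$ has modulus $2\zeta(2k)\pi^{-2k}$, and $\int_0^\infty x^i/\sinh x\,dx=2\,i!\sum_{j\text{ odd}}j^{-i-1}$ for $i\ge1$. Hence for $k\ge2$, the coefficient of $\alpha^{2k}$ in~$F$ has modulus
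$$\frac{\zeta(2k)\,(2k-1)!}{4\pi^{2k}}\sum_{j\text{ odd}}\frac{j^2-1}{j^{2k}}\ \ge\ \frac{2\,(2k-1)!}{(3\pi)^{2k}}\,,$$
and the radius of convergence is zero.
\end{remark}

\end{document}
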